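\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\SS{\mathbb S}
\def\dd{\mathrm d}
\def\i{\mathrm i}
\def\SO{\mathrm{SO}}
\def\T{\mathsf T}

\title{Sharp rotational smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An operator of order $\alpha$ that is elliptic in only $k$ of the $n$ variables can be inverted with a gain of $\alpha$ derivatives in every direction, at the price of $\delta$ derivatives with respect to a rotation of the variables. Caro, Mero\~no and Parissis proved this for data in $L^2$ under a cancellation condition on the symbol. We remove that condition and find all the admissible values of $\delta$. For data in $L^p$ and $L^r$ averages over the rotations, the range is $\delta>\alpha-k/\max\{p,p',r\}$. Some regularity of the symbol is assumed only when $\alpha\le k/2$. At the critical value of $\delta$ a Besov estimate survives exactly when the cancellation condition holds. The negative results apply to every way of choosing the solutions.
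\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine the range of exponents for rotational smoothing, a gain of regularity introduced by Caro, Mero\~no and Parissis in \cite{CMP}. The transport equation gives the simplest picture. A solution of $\partial_{x_1}u=f$ in $\R^n$ is one derivative better than $f$ in the variable $x_1$, and no better in the others. Suppose instead that we solve
\[
Qe_1\cdot\nabla u(\cdot,Q)=f
\]
for every rotation $Q$. Each frequency is then characteristic only for a thin set of rotations. For this reason a full derivative can be gained in all directions, provided that the dependence on $Q$ is measured in a weak enough norm. Our aim is to find out exactly how weak this norm has to be.

\subsection{Main results}
Fix $1\le k<n$ and $\alpha>0$, and write $\xi=(\xi',\xi'')\in\R^k\times\R^{n-k}$. Throughout the paper $G=\SO(n)$, and $q_\alpha$ is a continuous complex function on $\R^k$ such that
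\begin{enumerate}[label=(\alph*)]
\item $q_\alpha(\eta)\ne0$ for $\eta\neq0$;
\item $q_\alpha(\lambda\eta)=\lambda^\alpha q_\alpha(\eta)$ for $\lambda>0$.
\end{enumerate}
For $Q\in G$, let $P_\alpha(Q)$ be the Fourier multiplier with symbol $q_\alpha((Q^\T\xi)')$. We denote by $\Omega$ the restriction of $1/q_\alpha$ to $\SS^{k-1}$. The following cancellation condition will be discussed, but not assumed:
\begin{enumerate}[label=(\alph*),start=3]
\item if $\alpha-k\in\N_0$, then $\int_{\SS^{k-1}}\theta^\beta\,\Omega(\theta)\,\dd S(\theta)=0$ for all $|\beta|=\alpha-k$.
\end{enumerate}

Under (a), (b) and (c), Theorem 1 of \cite{CMP} provides a solution operator for the equations $P_\alpha(Q)u(\cdot,Q)=f$ that satisfies
\begin{equation}\label{id:main}
\|S_\alpha f\|_{H^{-\delta}(G;\dot H^\alpha(\R^n))}=C\|f\|_{L^2(\R^n)},\qquad f\in\mathcal S(\R^n).
\end{equation}
If $l$ is the least element of $\N_0$ larger than $\alpha-k$, that theorem takes $\delta=l$ when $l>\alpha-k/2$, and any $\delta>\alpha-k/2$ otherwise.

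Solutions are far from unique, so a claim of optimality should cover all of them. We call $u\in\mathcal S'(\R^n\times G)$ a \emph{family of solutions with datum $f$} if its Fourier transform in $x$ satisfies
\[
\widehat u(\xi,Q)=\widehat f(\xi)/q_\alpha((Q^\T\xi)')\quad\text{on the open set where }(Q^\T\xi)'\neq0.
\]
Nothing is required on the characteristic set. From now on $S_\alpha$ denotes the solution operator defined in Section \ref{sec:precise}. It is linear, and the same operator serves for all the exponents below.

\begin{main-theorem}\label{th:L2}\sl
Let $q_\alpha$ satisfy {\rm(a)} and {\rm(b)}, and let $\delta\in\R$. The following statements are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\delta>\alpha-k/2$ and $\Omega\in H^{-\delta}(\SS^{k-1})$.
\item The identity \eqref{id:main} holds with a constant $0<C<\infty$.
\item For some nonzero $f\in L^2(\R^n)$, some family of solutions with datum $f$ has finite norm in $H^{-\delta}(G;\dot H^\alpha(\R^n))$.
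\end{enumerate}
\end{main-theorem}

The condition on $\Omega$ is automatic if $\delta\ge0$ or $k=1$. For the transport equation, and for every differential operator with $k=1$, the theorem lowers the exponent $\delta=\alpha$ of \cite{CMP} to any $\delta>\alpha-1/2$. It also shows that the range $\delta>\alpha-k/2$ is optimal wherever it appears in \cite{CMP}.

Moreover, condition (c) is gone. Thus the Laplacian along planes, for which $\alpha=k=2$ and (c) fails, gains two derivatives for every $\delta>1$. This may be surprising in view of \cite[Theorem 3]{CMP}, which exhibits a logarithmic loss of derivatives in $x$ when (c) fails. That result concerns one particular solution operator, obtained by regularizing $1/q_\alpha$ in $\R^k$. We regularize on $\SS^{n-1}$ instead, and this preserves the homogeneity in $\R^n\setminus\{0\}$.

We next leave the Hilbert space setting. For $1<p<\infty$ and $1\le r\le\infty$, put $p'=p/(p-1)$ and
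\[
\gamma=\frac1{\max\{p,p',r\}},\qquad \delta_*=\alpha-k\gamma .
\]
The norms in the next two theorems are defined in Section \ref{sec:precise}. We say that an estimate $\|S_\alpha f\|\lesssim\|f\|_{L^p}$ \emph{fails for every choice of solutions} if there is no constant $C$ such that each $f\in\mathcal S(\R^n)$ has a family of solutions $u$ with $\|u\|\le C\|f\|_{L^p}$.\footnote{The constants hidden in $\lesssim$ and $\eqsim$ may depend on $n$, $q_\alpha$, the exponents and fixed auxiliary functions. They never depend on the dyadic indices $i,j,m,J$.}

\begin{main-theorem}\label{th:Lp}\sl
Let $q_\alpha$ satisfy {\rm(a)} and {\rm(b)}. If $\alpha<k/2$, assume also that $\Omega\in H^\sigma(\SS^{k-1})$ for every $\sigma<k/2-\alpha$. Let $1<p,r<\infty$. If $\delta>\delta_*$, then
\[
\|S_\alpha f\|_{W^{-\delta,r}(G;\dot W^{\alpha,p}(\R^n))}\lesssim\|f\|_{L^p(\R^n)},\qquad f\in\mathcal S(\R^n).
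\]
If $\delta\le\delta_*$, this estimate fails for every choice of solutions.
\end{main-theorem}

By Theorem \ref{th:L2}, the assumption on $\Omega$ is necessary for this conclusion already when $p=r=2$. Taking $\delta=0$, we see that for these symbols the plain $L^r$ average of $\|S_\alpha f(\cdot,Q)\|_{\dot W^{\alpha,p}}$ is controlled by $\|f\|_{L^p}$ if and only if $\max\{p,p',r\}<k/\alpha$.

The last theorem describes the critical exponent and shows what the cancellation condition is really responsible for. In it, $L_j$ is the Littlewood--Paley projection to frequency $2^j$ in the variable $Q$.

\begin{main-theorem}\label{th:endpoint}\sl
Let $q_\alpha$ satisfy {\rm(a)} and {\rm(b)}. If $\alpha\le k/2$, assume also that $\Omega\in H^\sigma(\SS^{k-1})$ for some $\sigma>k/2-\alpha$. Let $1<p<\infty$ and $1\le r,s\le\infty$. The estimate
\[
\|S_\alpha f\|_{B^{-\delta}_{r,s}(G;\dot W^{\alpha,p}(\R^n))}\lesssim\|f\|_{L^p(\R^n)},\qquad f\in\mathcal S(\R^n),
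\]
holds if $\delta>\delta_*$. It also holds if $\delta=\delta_*$, $s=\infty$ and {\rm(c)} is satisfied. In all other cases it fails for every choice of solutions.

If {\rm(c)} is not satisfied, then
\[
\|L_jS_\alpha f\|_{L^r(G;\dot W^{\alpha,p})}\lesssim(1+j)2^{j\delta_*}\|f\|_{L^p},
\]
and no choice of solutions allows $1+j$ to be replaced by $o(j)$.
\end{main-theorem}

For instance, the Cauchy transform along planes ($\alpha=1$, $k=2$) maps $L^2$ into $B^0_{2,\infty}(G;\dot H^1)$.

For $\alpha>k/2$ the three theorems need nothing beyond (a) and (b). For $\alpha\le k/2$ we do not treat the symbols excluded by the assumptions on $\Omega$, except in Theorem \ref{th:L2}. In particular, the Besov endpoint is left open when $\alpha=k/2$ and $\Omega$ is merely continuous.

\subsection{Rotational smoothing and averaging lemmas}
The motivation in \cite{CMP} comes from inverse problems with rough coefficients, where averages over directions had been used by Haberman and Tataru \cite{HT}. We take from \cite{CMP} the framework and the reduction of the $L^2$ identity to the Sobolev norm of a distribution on the sphere. Our regularization is a version of Hadamard's finite part, for which see \cite[Section 3.2]{H}.

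The exponent $\gamma$ has close relatives. Strichartz \cite{Str} showed that the $k$-plane transform gains $k/p'$ derivatives on $L^p$ for $1<p\le2$, also in mixed norms; see \cite{T} for recent results on its regularity along the fibres. Velocity averages for the transport equation gain $1/\max\{p,p'\}$ derivatives, by the work of DiPerna, Lions and Meyer \cite{DLM}, B\'ezard \cite{B}, and DeVore and Petrova \cite{DP}. From that theory we borrow the idea of cutting the symbol near its characteristic set, and interpolating an $L^2$ gain with bounds that are uniform in the direction. Here we need, in addition, pieces that are localized in frequency on $G$, a sharp dependence on the roughness of $\Omega$, and a lower bound that does not see the choice of solutions.

\subsection{Outline}
In Section \ref{sec:precise} we define the norms and the operator $S_\alpha$, and state a more precise form of the estimates. Section \ref{sec:molecules} decomposes the multiplier. The positive results are proved in Section \ref{sec:smoothing} and the negative ones in Section \ref{sec:optimal}. Appendix \ref{app} contains the facts about $\SO(n)$ that we use.

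\section{More precise statements of the estimates}\label{sec:precise}
Let $\mu$ be the normalized Haar measure on $G$, and write $\|F\|_{r,p}$ for the norm of $L^r(G;L^p(\R^n))$. Let $\Delta_G$ be the Laplace--Beltrami operator for the metric $\frac12\operatorname{tr}(X^\T Y)$. Fix a real $\varphi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
\[
L_0=\varphi(-\Delta_G),\qquad L_j=\varphi(-4^{-j}\Delta_G)-\varphi(-4^{1-j}\Delta_G)\quad(j\ge1).
\]
The same functions of $\Delta_{\SS^{n-1}}$ are also denoted by $L_j$.

For $u\in\mathcal S'(\R^n\times G)$, we regard $|D|^\alpha u=(-\Delta_x)^{\alpha/2}u$ as a functional on the functions $v$ with $\widehat v\in C_c^\infty((\R^n\setminus\{0\})\times G)$. We put $\|u\|_{L^r(G;\dot W^{\alpha,p})}=\||D|^\alpha u\|_{r,p}$, which is infinite unless the functional is given by an element of $L^r(G;L^p)$. Then
\begin{align*}
\|u\|_{W^{-\delta,r}(G;\dot W^{\alpha,p})}&=\|(1-\Delta_G)^{-\delta/2}u\|_{L^r(G;\dot W^{\alpha,p})},\\
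\|u\|_{B^{-\delta}_{r,s}(G;\dot W^{\alpha,p})}&=\big\|\big(2^{-j\delta}\|L_ju\|_{L^r(G;\dot W^{\alpha,p})}\big)_{j\ge0}\big\|_{\ell^s}.
\end{align*}
For $p=r=2$ the first is the norm of $H^{-\delta}(G;\dot H^\alpha)$, and it is equivalent to the second with $s=2$.

To define $S_\alpha$ we need cutoffs with vanishing moments. Fix an even integer $N>\alpha+k+1$ and let $Z=\{k-\alpha+l: 0\le l<N,\ l\in\N_0\}$. Distinct powers of $t$ are linearly independent on any interval. Hence there is a real $\chi\in C_c^\infty([0,1/k))$, equal to $1$ near $0$, such that $\int\chi'(t)t^z\,\dd t=0$ for all $z\in Z\setminus\{0\}$. Put
\[
\psi^0(t)=\chi(t)-\chi(2t),\qquad \psi^1(t)=\psi^0(t)-\psi^0(2t).
\]
An integration by parts gives
\begin{equation}\label{id:moments}
\int_0^\infty\psi^0(t)t^{z-1}\dd t=0\quad(z\in Z\setminus\{0\}),\qquad
\int_0^\infty\psi^1(t)t^{z-1}\dd t=0\quad(z\in Z).
\end{equation}
For $\iota\in\{0,1\}$ and $i\ge1$, let $\chi_i^\iota(t)=\chi(2^it)+\iota\, i\,\psi^0(2^it)$. This function equals $1$ near $0$, vanishes for $t\ge2^{-i}$, and satisfies
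\begin{equation}\label{id:telescope}
\chi_i^\iota(t)-\chi_{i+1}^\iota(t)=(1+i)^\iota\psi^\iota(2^it).
\end{equation}

From now on, \emph{$\iota=0$ if {\rm(c)} holds and $\iota=1$ if it fails.} For $J\ge1$, define
\[
h^J(\omega)=\frac{1-\chi_J^\iota(|\omega'|)}{q_\alpha(\omega')}\quad(\omega\in\SS^{n-1}),\qquad
M_J(\xi)=\frac{1-\chi^1_J(|\xi|)}{|\xi|^{\alpha}}\,h^J\Big(\frac{\xi}{|\xi|}\Big).
\]
Both are bounded continuous functions. Let $S_\alpha^Jf(\cdot,Q)$ be the function with Fourier transform $M_J(Q^\T\xi)\widehat f(\xi)$, and set
\[
S_\alpha f=\lim_{J\to\infty}S^J_\alpha f,\qquad f\in\mathcal S(\R^n).
\]

Finally, let $\Omega_0$ be the projection of $\Omega$ onto the spherical harmonics of degree less than $N$. For $m\ge1$, let $\Omega_m$ be its projection onto the degrees in $[2^{m-1}N,2^mN)$. If $k=1$, then $\Omega_0=\Omega$ and the other pieces vanish. Put $w_0=1$ and $w_m=\|\Omega_m\|_{L^2}$ for $m\ge1$. Then $\Omega\in H^\sigma(\SS^{k-1})$ if and only if $(2^{m\sigma}w_m)_m\in\ell^2$.

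\begin{theorem}\label{th:precise}\sl
Let $q_\alpha$ satisfy {\rm(a)} and {\rm(b)}, and let $f\in\mathcal S(\R^n)$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The limit $S_\alpha f$ exists and is a smooth family of solutions with datum $f$. For every $Q$,
\[
S_\alpha^Jf(\cdot,Q)\to S_\alpha f(\cdot,Q)\ \text{ in }\mathcal S',\qquad
P_\alpha(Q)S_\alpha^Jf(\cdot,Q)\to f\ \text{ in }L^2.
\]
\item The sequence $h^J$ converges to a nonzero distribution $h$. Under condition {\rm(i)} of Theorem \ref{th:L2}, we have $h\in H^{-\delta}(\SS^{n-1})$, and \eqref{id:main} holds with $C=|\SS^{n-1}|^{-1/2}\|h\|_{H^{-\delta}(\SS^{n-1})}$.
\item For $1<p<\infty$, $1\le r\le\infty$ and $\epsilon>0$,
\[
\|L_jS_\alpha f\|_{L^r(G;\dot W^{\alpha,p})}\lesssim\|f\|_{L^p}\sum_{i,m\ge0}2^{-N|j-i-m|}(1+i)^\iota\,2^{i\delta_*}\,2^{m(k/2-k\gamma+\epsilon)}w_m.
\]
\end{enumerate}
\end{theorem}

If $q_\alpha$ is a polynomial, (1) implies that $P_\alpha(Q)S_\alpha f(\cdot,Q)=f$ in the classical sense. For a symbol that is only continuous, (1) is the meaning that we give to this equation. If $\alpha<k$, dominated convergence shows that $S_\alpha$ is just the multiplier $1/q_\alpha((Q^\T\xi)')$.

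\section{The decomposition of the distribution \texorpdfstring{$h$}{h}}\label{sec:molecules}
We identify functions on $\SS^{n-1}$ with their extensions that are homogeneous of degree zero. The letter $Y$ stands for any of the vector fields $Y_{ab}=\xi_a\partial_b-\xi_b\partial_a$, and $Y^\tau$ for a product of $|\tau|$ of them.

For $i\ge0$, let $\mathcal C_i$ be the class of smooth functions $c$ that vanish where $|\omega'|>2^{-i}$ and satisfy
\[
|\partial_{\xi'}^\beta\partial_{\xi''}^{\beta'}c(\omega)|\le C_{\beta,\beta'}2^{i|\beta|},\qquad\omega\in\SS^{n-1}.
\]
Let $\mathcal C_i^*$ consist of those that also vanish where $|\omega'|<c_02^{-i}$, with $c_0>0$ small and fixed. A \emph{block of type $(i,0)$} is an element of $\mathcal C_i$. For $m\ge1$ and $k\ge2$, a \emph{block of type $(i,m)$} is a sum of boundedly many functions
\[
c(\omega)\,\Theta(\omega'/|\omega'|),\qquad c\in\mathcal C_i^*,\qquad\|\Theta\|_{H^l(\SS^{k-1})}\le C_l2^{ml}\ \text{ for all }l\ge0.
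\]
Each operation below changes the constants in these definitions in a way that is independent of $i$ and $m$, so we suppress them.

Multiplication by a fixed smooth function preserves the type of a block. By the Leibniz rule,
\begin{equation}\label{id:closure}
b\text{ is a block of type }(i,m)\ \Longrightarrow\ 2^{-(i+m)}Yb\text{ is a block of type }(i,m).
\end{equation}
Indeed, a derivative of $c$ costs $2^i$. A derivative of $\Theta(\xi'/|\xi'|)$ costs $2^m$ and a factor $|\xi'|^{-1}$, which is of size $2^i$ on the support of $c\in\mathcal C_i^*$.

A \emph{molecule of type $(i,m)$} is a block of that type which is also a sum of boundedly many terms
\[
2^{-(i+m)l}\,Y^\tau b',\qquad N\le l\le2N,\quad|\tau|\le l,\quad b'\text{ a block of type }(i,m).
\]

On the region $|\omega'|<1$ we use the coordinates $\eta=\omega'$ and $\omega''/|\omega''|$. The fields $Y$ span every tangent space of the sphere. Hence there are fixed smooth functions $e_{\beta,\tau}$ such that
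\begin{equation}\label{id:fields}
\partial_\eta^\beta b=\sum_{|\tau|\le|\beta|}Y^\tau(e_{\beta,\tau}b)\qquad\text{whenever $b$ is supported in }|\omega'|\le1/2.
\end{equation}

\begin{lemma}\label{lem:smooth}\sl
Let $B\in C_c^\infty((-1/k,1/k)^k)$ satisfy $\int\eta^\beta B\,\dd\eta=0$ for $|\beta|<N$. Then $B(2^i\omega')$ is a molecule of type $(i,0)$ for every $i\ge1$.
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(-1/k,1/k)$ with integral $1$ and vanishing moments of orders $1,\dots,N-1$. A test function $g$ on this interval differs from
\[
\sum_{l<N}\frac{(-1)^l}{l!}\Big(\int t^lg\,\dd t\Big)\phi^{(l)}
\]
by the $N$-th derivative of a test function on the interval, since the difference has $N$ vanishing moments. Apply this to $B$ in one variable after another. The terms with fewer than $N$ derivatives in total vanish by hypothesis. Thus $B=\sum_{|\beta|=N}\partial^\beta B_\beta$, with $B_\beta$ test functions on the same cube. It follows that
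\[
B(2^i\eta)=2^{-iN}\sum_{|\beta|=N}\partial_\eta^\beta[B_\beta(2^i\eta)].
\]
Since $B(2^i\omega')$ and $B_\beta(2^i\omega')$ belong to $\mathcal C_i$, the lemma follows from \eqref{id:fields}.
\end{proof}

Set $h_0=h^1$ and $h_i=h^{i+1}-h^i$ for $i\ge1$, so that $h^J=\sum_{i<J}h_i$.

\begin{proposition}\label{prop:decomposition}\sl
There are molecules $b_{i,m}$ of type $(i,m)$ such that
\[
h_i=(1+i)^\iota\,2^{i\alpha}\sum_{m\ge0}w_mb_{i,m}\quad\text{in }L^2(\SS^{n-1}).
\]
\end{proposition}

\begin{proof}
By \eqref{id:telescope}, $h_i=(1+i)^\iota2^{i\alpha}c_i\,\Omega(\omega'/|\omega'|)$, where $c_i\in\mathcal C_i^*$ depends only on $|\omega'|$. For $i\ge1$ we have $c_i=\psi^\iota(2^i|\omega'|)|2^i\omega'|^{-\alpha}$. We take $b_{i,m}=c_i\Omega_m/w_m$, omitting the terms with $w_m=0$. These are blocks of type $(i,m)$, and $b_{0,0}$ is trivially a molecule.

Let $m=0$ and $i\ge1$. Then $b_{i,0}=B(2^i\omega')$ with $B(\eta)=\psi^\iota(|\eta|)|\eta|^{-\alpha}\Omega_0(\eta/|\eta|)$. For $|\beta|<N$ and $z=k-\alpha+|\beta|$,
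\[
\int\eta^\beta B\,\dd\eta=\int_0^\infty\psi^\iota(t)t^{z-1}\dd t\int_{\SS^{k-1}}\theta^\beta\,\Omega(\theta)\,\dd S(\theta).
\]
By \eqref{id:moments} the first factor vanishes unless $z=0$ and $\iota=0$. In that case the second factor vanishes by (c). Hence Lemma \ref{lem:smooth} applies.

Now let $m\ge1$, and consider the operator
\[
R=\prod_{l=0}^{N-1}\Big(-\sum_{a<b\le k}Y_{ab}^2-l(l+k-2)\Big)
\]
on $\R^k$. It commutes with multiplication by radial functions. On the spherical harmonics that occur in $\Omega_m$, its eigenvalues are comparable to $2^{2Nm}$. Therefore
\[
b_{i,m}=2^{-2Nm}R\,b',
\]
where $b'$ is a block of type $(i,m)$ that depends only on $\omega'$. This settles the case $i=0$.

For $i\ge1$, observe that $R$ commutes with dilations and annihilates the polynomials of degree less than $N$. Thus $R=\sum_{N\le|\beta|\le2N}\pi_\beta\partial^\beta$, where $\pi_\beta$ is a homogeneous polynomial of degree $|\beta|$. Since $R$ equals its own transpose,
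\[
b_{i,m}=2^{-2Nm}\sum_{N\le|\beta|\le2N}2^{-i|\beta|}(-\partial_\eta)^\beta\big[\pi_\beta(2^i\eta)\,b'\big].
\]
The functions in brackets are blocks of type $(i,m)$, and $2^{-2Nm}\le2^{-m|\beta|}$. We conclude with \eqref{id:fields}.
\end{proof}

\section{Rotational smoothing in the full range}\label{sec:smoothing}
We first state the two estimates that drive the argument. We then deduce the positive results, and prove the main multiplier bound at the end of the section.

\subsection{Some preliminary estimates}
For $b\in L^2(\SS^{n-1})$, define $T_bf$ by
\[
\widehat{T_bf}(\xi,Q)=b(Q^\T\xi/|\xi|)\widehat f(\xi).
\]
For fixed $\omega$, the point $Q^\T\omega$ is uniformly distributed on the sphere. Plancherel's theorem therefore gives
\begin{equation}\label{id:plancherel}
\|T_bf\|_{2,2}=|\SS^{n-1}|^{-1/2}\|b\|_{L^2(\SS^{n-1})}\|f\|_{L^2}.
\end{equation}

\begin{proposition}\label{prop:block}\sl
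Let $b$ be a block of type $(i,m)$, let $\epsilon>0$ and put $\Lambda=2^{m(k/2+\epsilon)}$. For $1<p<\infty$ and $1\le r\le\infty$,
\[
\|T_bf\|_{r,p}\lesssim2^{-ik\gamma}\Lambda^{1-2\gamma}\|f\|_{L^p}.
\]
\end{proposition}

\begin{lemma}\label{lem:orthogonality}\sl
Fix $f$ and the exponents $r,p$. Suppose that $\|T_{b'}f\|_{r,p}\lesssim A$ for all blocks $b'$ of type $(i,m)$. If $b$ is a block of that type, then
\[
\|L_jT_bf\|_{r,p}\lesssim A\min\{1,2^{-N(j-i-m)}\}.
\]
If $b$ is a molecule of that type, then $\|L_jT_bf\|_{r,p}\lesssim A\,2^{-N|j-i-m|}$.
\end{lemma}

\begin{proof}
We use \eqref{id:intertwine} and \eqref{in:bernstein} from the appendix. The bound by $A$ is immediate. For $j\ge1$,
\[
\|L_jT_bf\|_{r,p}\lesssim2^{-Nj}\|T_{b_1}f\|_{r,p},\qquad b_1=\Delta_{\SS^{n-1}}^{N/2}b,
\]
and $2^{-N(i+m)}b_1$ is a block by \eqref{id:closure}. This proves the first assertion. If $j\le i+m$, each term $2^{-(i+m)l}Y^\tau b'$ of a molecule contributes at most a constant times
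\[
2^{-(i+m)l}2^{j|\tau|}A\le2^{-N(i+m-j)}A.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:precise} and of the positive results}
Combining Propositions \ref{prop:decomposition} and \ref{prop:block} with Lemma \ref{lem:orthogonality}, we obtain
\begin{equation}\label{in:master}
\|T_{L_jh_i}f\|_{r,p}\lesssim\|f\|_{L^p}(1+i)^\iota2^{i\delta_*}\sum_{m\ge0}2^{-N|j-i-m|}\,2^{m(k/2+\epsilon)(1-2\gamma)}w_m.
\end{equation}
Take $p=r=2$, so that $\gamma=1/2$, and let $\alpha-k/2<\delta\le\alpha$. Since $|\delta|\le N-1$, \eqref{id:plancherel} and \eqref{in:master} give
\[
2^{-j\delta}\|L_jh_i\|_{L^2}\lesssim(1+i)2^{-i(\delta-\alpha+k/2)}\sum_m2^{-|j-i-m|}2^{-m\delta}w_m.
\]
By Young's inequality, $\sum_i\|h_i\|_{H^{-\delta}}<\infty$ whenever $\Omega\in H^{-\delta}$. This always applies to $\delta=\alpha$. Hence $h^J$ converges in $H^{-\alpha}(\SS^{n-1})$ to some $h$, and $h\in H^{-\delta}(\SS^{n-1})$ under condition (i). Clearly $h=1/q_\alpha(\omega')$ where $\omega'\ne0$.

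Next we show that $M_J$ converges in $\mathcal S'(\R^n)$. For $\phi\in\mathcal S(\R^n)$,
\[
\int M_J\phi\,\dd\xi=\int_{\SS^{n-1}}h^J\Phi_J\,\dd S,\qquad
\Phi_J(\omega)=\int_0^\infty(1-\chi_J^1(t))\,t^{n-1-\alpha}\phi(t\omega)\,\dd t.
\]
By \eqref{id:telescope},
\[
\Phi_{J+1}(\omega)-\Phi_J(\omega)=(1+J)\int_0^\infty\psi^1(2^Jt)\,t^{n-1-\alpha}\phi(t\omega)\,\dd t.
\]
Expand $\phi(t\omega)$ in powers of $t$. By \eqref{id:moments}, the powers $t^l$ with $l<N-(n-k)$ do not contribute. Thus each $C^l(\SS^{n-1})$ norm of the difference is at most $(1+J)2^{-J(N+k-\alpha)}$ times a Schwartz seminorm of $\phi$. So $\Phi_J$ converges in $C^\infty$, and $M_J$ converges to a tempered distribution $M$, with bounds uniform in $J$.

Testing against $\xi\mapsto e^{\i x\cdot Q\xi}\widehat f(Q\xi)$ shows that $S^J_\alpha f$ converges pointwise, with a uniform polynomial bound, to a smooth function of $(x,Q)$. This function is a family of solutions, because $M=1/q_\alpha(\xi')$ where $\xi'\ne0$. Moreover, $q_\alpha(\xi')M_J(\xi)-1$ is $O(J^2)$ and is supported where $|\xi|\le2^{-J}$ or $|\xi'|\le2^{-J}|\xi|$. Hence $P_\alpha(Q)S_\alpha^Jf(\cdot,Q)\to f$ in $L^2$, and (1) is proved.

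On a compact set of nonzero frequencies, $|D|^\alpha S_\alpha^Jf$ coincides with $T_{h^J}f$ for large $J$. Applying $L_j$, which has finite rank, and letting $J\to\infty$, we get
\[
|D|^\alpha L_jS_\alpha f=T_{L_jh}f.
\]
Summing \eqref{in:master} over $i$ now gives (3). The same identity holds with $L_j$ replaced by the projection onto any eigenspace. Together with \eqref{id:plancherel} it gives (2). This proves Theorem \ref{th:precise}, and with it the implication (i)$\Rightarrow$(ii) of Theorem \ref{th:L2}. The implication (ii)$\Rightarrow$(iii) is trivial.

For the other two theorems, note that $N>|\delta_*|+1$ and that $\Omega\in L^2$ always. Under the hypothesis of Theorem \ref{th:Lp} we have $w_m\lesssim2^{m(\alpha-k/2+\epsilon)}$ for every small $\epsilon>0$. Then (3) yields
\[
\|L_jS_\alpha f\|_{L^r(G;\dot W^{\alpha,p})}\lesssim(1+j)^22^{j(\delta_*+2\epsilon)}\|f\|_{L^p}.
\]
This gives the estimate in $B^{-\delta}_{r,1}$ for every $\delta>\delta_*$, and hence in $W^{-\delta,r}$ by \eqref{in:embedding}.

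Under the hypothesis of Theorem \ref{th:endpoint} we have $w_m\lesssim2^{m(\alpha-k/2-2\epsilon)}$ for some $\epsilon>0$. The sum in (3) is then at most a constant times
\[
\sum_{i,m}2^{-N|j-i-m|}(1+i)^\iota2^{(i+m)\delta_*}2^{-m\epsilon}\lesssim(1+j)^\iota2^{j\delta_*}.
\]
This proves all the positive assertions of Theorem \ref{th:endpoint}.

\subsection{Proof of Proposition \ref{prop:block}}
Integration in polar coordinates in $\omega'$ shows that $\|b\|_{L^2(\SS^{n-1})}\lesssim2^{-ik/2}$. By \eqref{id:plancherel},
\begin{equation}\label{in:L2}
\|T_bf\|_{2,2}\lesssim2^{-ik/2}\|f\|_{L^2}.
\end{equation}

We next obtain bounds for a fixed rotation. The operator $f\mapsto T_bf(\cdot,Q)$ is conjugate, by a linear change of variables $A_Q$, to the multiplier
\[
\tilde b(\xi)=b(2^{-i}\xi',\xi'').
\]
We may assume that $b=c\,\Theta$, with $\Theta=1$ if $m=0$. Then $\tilde b=\tilde c(\xi)\Theta(\xi'/|\xi'|)$, because the second factor is unchanged by the dilation. On the support of $\tilde c$ we have $|(2^{-i}\xi',\xi'')|\eqsim|\xi|$. Hence the derivatives of $\tilde c$ on the unit sphere are bounded uniformly in $i$. If $m\ge1$, we also have $|\xi'|\eqsim|\xi|$ on this support.

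Take $\zeta\in C_c^\infty(\R^n\setminus\{0\})$ with $\sum_{l\in\mathbb Z}\zeta(2^{-l}\xi)=1$ for $\xi\neq0$, and let $K$ be the kernel of the multiplier $\zeta\tilde b$. We claim that
\begin{equation}\label{in:kernel}
\int_{\R^n}(|K|+|\nabla K|)(1+|x|)^{\epsilon/2}\,\dd x\lesssim\Lambda.
\end{equation}
This is clear for $m=0$. For $m\ge1$, write $\zeta\tilde b=(\zeta\tilde c)(\xi)\,F(\xi')$, where $F(\xi')=\zeta_1(\xi')\Theta(\xi'/|\xi'|)$ and $\zeta_1\in C_c^\infty(\R^k\setminus\{0\})$ is fixed. Then $K$ is the convolution, in the variable $x'$, of $\check F$ with a function in a bounded subset of $\mathcal S(\R^n)$. By the Cauchy--Schwarz inequality,
\[
\int_{\R^k}|\check F|(1+|x'|)^{\epsilon/2}\dd x'\lesssim\|F\|_{H^{k/2+\epsilon}(\R^k)}\lesssim\Lambda,
\]
which proves the claim.

It follows from \eqref{in:kernel} that $\|\tilde b\|_{L^\infty}\lesssim\Lambda$ and that
\[
\int_{|x|>2|y|}|K(x-y)-K(x)|\,\dd x\lesssim\Lambda\min\{|y|,|y|^{-\epsilon/2}\}.
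\]
So the kernel $\sum_l2^{ln}K(2^lx)$ of $\tilde b$ satisfies H\"ormander's condition with constant $O(\Lambda)$. By Calder\'on--Zygmund theory \cite[Chapters I and IV]{Stein}, this multiplier is of weak type $(1,1)$, is bounded on $L^t$ for $1<t<\infty$, and maps $L^2\cap L^\infty$ to BMO. All three norms are $O(\Lambda)$, the last with respect to the $L^\infty$ norm. Undoing the change of variables, we obtain, uniformly in $Q$,
\begin{align}
\|T_bf(\cdot,Q)\|_{L^t}&\lesssim\Lambda\|f\|_{L^t},\qquad1<t<\infty,\label{in:Lt}\\
\|T_bf(\cdot,Q)\|_{L^{1,\infty}}&\lesssim\Lambda\|f\|_{L^1},\label{in:weak}\\
\|\mathcal M_Q^\#T_bf(\cdot,Q)\|_{L^\infty}&\lesssim\Lambda\|f\|_{L^\infty}.\label{in:bmo}
\end{align}
Here $\mathcal M_Q^\#$ is the sharp maximal function conjugated by $A_Q$.

Since $\mu$ is a probability measure, we may assume that $r\ge\max\{p,p'\}$, so that $\gamma=1/r$. The cases $r=2$ and $r=\infty$ are \eqref{in:L2} and \eqref{in:Lt}. Three cases remain.

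\emph{The case $\max\{p,p'\}<r<\infty$.} With $\theta=2/r$, there is $1<t<\infty$ such that $1/p=\theta/2+(1-\theta)/t$. The estimate follows from \eqref{in:L2} and \eqref{in:Lt} by the Riesz--Thorin theorem for mixed norms \cite{BP}.

\emph{The case $r=p>2$.} Consider the sublinear operator
\[
Uf(x,Q)=\mathcal M_Q^\#[T_bf(\cdot,Q)](x).
\]
Its norm from $L^2(\R^n)$ to $L^2(\R^n\times G)$ is $O(2^{-ik/2})$, by \eqref{in:L2} and the maximal theorem. Its norm on $L^\infty$ is $O(\Lambda)$ by \eqref{in:bmo}. The Marcinkiewicz theorem gives $\|Uf\|_{p,p}\lesssim2^{-ik/p}\Lambda^{1-2/p}\|f\|_{L^p}$. We conclude with the Fefferman--Stein inequality $\|F\|_{L^p}\lesssim\|\mathcal M_Q^\#F\|_{L^p}$ for $F\in L^2$ \cite[Chapter IV]{Stein}. Its constant is unaffected by the conjugation.

\emph{The case $r=p'>2$.} We follow the proof of the Marcinkiewicz theorem, but let the level depend on $Q$. Normalize $\|f\|_{L^p}=1$, write $f_t=f\mathbf 1_{\{|f|\le t\}}$, and set
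\[
W(Q)=\int_0^\infty t^{p-3}\|T_bf_t(\cdot,Q)\|_{L^2}^2\,\dd t.
\]
Since $p<2$, \eqref{in:L2} gives $\int_GW\,\dd\mu\lesssim2^{-ik}$. For any $\lambda>0$, \eqref{in:weak} and Chebyshev's inequality give
\[
|\{x:|T_bf(x,Q)|>2\lambda t\}|\lesssim\frac{\Lambda\|f-f_t\|_{L^1}}{\lambda t}+\frac{\|T_bf_t(\cdot,Q)\|^2_{L^2}}{(\lambda t)^2}.
\]
Multiply by $\lambda^pt^{p-1}$ and integrate in $t$. Since $p>1$, we get
\[
\|T_bf(\cdot,Q)\|_{L^p}^p\lesssim\Lambda\lambda^{p-1}+\lambda^{p-2}W(Q).
\]
Choose $\lambda=W(Q)/\Lambda$, or let $\lambda\to0$ if $W(Q)=0$. This yields
\[
\|T_bf(\cdot,Q)\|_{L^p}^{p'}\lesssim\Lambda^{p'-2}W(Q),
\]
and integration over $G$ finishes the proof.\qed

\section{Proofs of the negative results}\label{sec:optimal}
In this section $\Omega$ is only assumed to be continuous. We test a family of solutions against functions whose Fourier transforms avoid the characteristic set. Let $\mathcal S_0$ be the space of functions $g$ with $\widehat g\in C_c^\infty(\R^n\setminus\{0\})$, and let $(\cdot,\cdot)$ be the $L^2$ pairing.

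\subsection{A duality argument}
Let $u$ be a family of solutions with datum $f\in L^2$, let $g\in\mathcal S_0$, and let $a\in C^\infty(\SS^{n-1})$ vanish near $\omega'=0$. Then $\widehat{T_ag}$ is smooth and compactly supported in $\{(Q^\T\xi)'\ne0\}$. Integrating first in $Q$, we find
\begin{equation}\label{id:duality}
(|D|^\alpha u,T_ag)=I(a)\,(f,g),\qquad I(a)=\frac1{|\SS^{n-1}|}\int_{\SS^{n-1}}\frac{\overline{a(\omega)}}{q_\alpha(\omega')}\,\dd S(\omega).
\end{equation}
The right-hand side does not depend on the choice of $u$. If $a$ is a function of $\eta=\omega'$ alone, then
\begin{equation}\label{id:I}
I(a)=c_{n,k}\int_{|\eta|<1}\frac{\overline{a(\eta)}}{q_\alpha(\eta)}(1-|\eta|^2)^{(n-k-2)/2}\,\dd\eta,\qquad c_{n,k}>0.
\end{equation}

\begin{lemma}\label{lem:lower}\sl
Let $u$, $f$ and $g$ be as above, and put $U_j=2^{-j\delta_*}\|L_ju\|_{L^r(G;\dot W^{\alpha,p})}$. Let $J$ be large, and suppose that
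\begin{equation}\label{in:test}
\|T_cg\|_{r',p'}\lesssim A\,2^{-ik(1-\gamma)}\qquad\text{for }c\in\mathcal C_i,\ 1\le i\le J.
\end{equation}
Then, for $1\le s\le\infty$,
\begin{equation}\label{in:lower1}
J\,|(f,g)|\lesssim A\,J^{1-1/s}\,\|(U_j)\|_{\ell^s}.
\end{equation}
If {\rm(c)} fails, then $\kappa=\min\{1,\delta_*\}$ is positive and
\begin{equation}\label{in:lower2}
J\,|(f,g)|\lesssim A\sum_{j\ge0}U_j\big(2^{-\kappa j}+2^{-\kappa|j-J|}\big).
\end{equation}
\end{lemma}

\begin{proof}
The operator $\tilde L_j=L_{j-1}+L_j+L_{j+1}$, with $L_{-1}=0$, satisfies $\tilde L_jL_j=L_j$. So \eqref{id:duality} and H\"older's inequality give
\begin{equation}\label{in:holder}
|I(a)|\,|(f,g)|\le\sum_jU_j\,2^{j\delta_*}\|\tilde L_jT_ag\|_{r',p'}.
\end{equation}
The function $1/q_\alpha$ is unbounded on the punctured cube $(-1/k,1/k)^k\setminus\{0\}$, so it is not a polynomial there. Hence there is a test function $B$ on the punctured cube with vanishing moments of order less than $N$ and with $\int\overline B/q_\alpha\,\dd\eta=1$. Take
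\[
a(\omega)=\sum_{i=1}^J2^{i(k-\alpha)}B(2^i\omega').
\]
By \eqref{id:I}, $I(a)=c_{n,k}J+O(1)$. Since $k-\alpha-k(1-\gamma)=-\delta_*$, Lemmas \ref{lem:smooth} and \ref{lem:orthogonality} give
\[
2^{j\delta_*}\|\tilde L_jT_ag\|_{r',p'}\lesssim A\sum_{i=1}^J2^{(j-i)\delta_*-N|j-i|}\le A\sum_{i=1}^J2^{-|j-i|}.
\]
As a sequence in $j$, the last sum has $\ell^{s'}$ norm $O(J^{1-1/s})$. This proves \eqref{in:lower1}.

If (c) fails, then $\alpha\ge k$ and so $\delta_*>0$. Choose $\beta$ with $|\beta|=\alpha-k$ and $\int\theta^\beta\Omega\,\dd S\ne0$. Take
\[
a=a_1-a_J,\qquad a_i(\omega)=(\omega')^\beta\chi(2^i|\omega'|).
\]
In polar coordinates, \eqref{id:I} becomes
\[
I(a)=c_{n,k}(J-1)\log2\int_{\SS^{k-1}}\theta^\beta\Omega\,\dd S+O(1).
\]
Since $2^{i(\alpha-k)}a_i\in\mathcal C_i$, the first part of Lemma \ref{lem:orthogonality} gives
\[
2^{j\delta_*}\|\tilde L_jT_{a_i}g\|_{r',p'}\lesssim A\,2^{(j-i)\delta_*}\min\{1,2^{-N(j-i)}\}\le A\,2^{-\kappa|j-i|}.
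\]
Inserting this in \eqref{in:holder} proves \eqref{in:lower2}.
\end{proof}

We can now prove the implication (iii)$\Rightarrow$(i) of Theorem \ref{th:L2}. Let $u$ and $f$ be as in (iii), and fix $g\in\mathcal S_0$ with $(f,g)\ne0$. For $p=r=2$, the hypothesis \eqref{in:test} holds for all $J$ with $A=\|g\|_{L^2}$, by \eqref{in:L2}. If $\delta\le\alpha-k/2$, then $(U_j)\in\ell^2$, and \eqref{in:lower1} gives $J\lesssim J^{1/2}$ for all large $J$. This is absurd, so $\delta>\alpha-k/2$.

Next take $a=\rho(|\omega'|)\Theta(\omega'/|\omega'|)$, where $\rho\ge0$ is a fixed nonzero bump function in $(1/4,1/2)$ and $\Theta\in C^\infty(\SS^{k-1})$. Then $I(a)$ is a fixed positive multiple of $\int\overline\Theta\,\Omega\,\dd S$. By \eqref{id:duality}, \eqref{id:plancherel} and \eqref{id:intertwine},
\[
\Big|\int_{\SS^{k-1}}\overline\Theta\,\Omega\,\dd S\Big|\le C(u,f,g)\|a\|_{H^\delta(\SS^{n-1})}\lesssim C(u,f,g)\|\Theta\|_{H^\delta(\SS^{k-1})}.
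\]
The last step holds because $|\omega'|$, $\omega'/|\omega'|$ and $\omega''/|\omega''|$ are product coordinates near the support of $a$. Hence $\Omega\in H^{-\delta}(\SS^{k-1})$, and Theorem \ref{th:L2} is proved.

\subsection{The three extremal data}
There is one example for each entry of $\max\{p,p',r\}$.

\begin{lemma}\label{lem:examples}\sl
For every $J\ge1$ there is a nonzero $f\in\mathcal S_0$ such that $g=f$ satisfies \eqref{in:test} with $A=\|f\|_{L^2}^2/\|f\|_{L^p}$.
\end{lemma}

\begin{proof}
Suppose first that $\gamma=1/p'$, so that $p\le2$. Fix any nonzero $f\in\mathcal S_0$. By the Hausdorff--Young inequality,
\[
\|T_cf(\cdot,Q)\|_{L^{p'}}\lesssim\|c(Q^\T\cdot)\widehat f\,\|_{L^p}\lesssim2^{-ik/p}
\]
for every $Q$, and $1/p=1-\gamma$.

For the other two cases, put $\varepsilon=2^{-J}$ and fix $\phi\neq0$ with $\widehat\phi\in C_c^\infty(\{|\xi|<1/2\})$. Given an $\varepsilon$-separated set $V\subset\SS^{n-1}$, choose $\varepsilon^{-1}$-separated points $x_\nu\in\R^n$, $\nu\in V$, and define
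\[
f(x)=\sum_{\nu\in V}e^{\i x\cdot\nu}\phi(\varepsilon(x-x_\nu)).
\]
The summands have disjoint Fourier supports, so $\|f\|_{L^2}^2\eqsim\varepsilon^{-n}\#V$.

Let $c\in\mathcal C_i$ with $i\le J$. The functions $\xi\mapsto c(Q^\T(\nu+\varepsilon\xi))\widehat\phi(\xi)$ have uniformly bounded derivatives of each order. They vanish unless $\nu$ belongs to
\[
V(Q)=\{\nu\in V:|(Q^\T\nu)'|\le2^{1-i}\}.
\]
With $v_\nu(x)=(1+\varepsilon|x-x_\nu|)^{-n-1}$, we therefore have
\[
|f|\lesssim\sum_{\nu\in V}v_\nu,\qquad|T_cf(\cdot,Q)|\lesssim\sum_{\nu\in V(Q)}v_\nu.
\]
Since $\sum_\nu v_\nu\lesssim1$ and $\|v_\nu\|_{L^1}\lesssim\varepsilon^{-n}$, it follows that
\[
\|f\|_{L^p}\,\|T_cf(\cdot,Q)\|_{L^{p'}}\lesssim\|f\|_{L^2}^2\Big(\frac{\#V(Q)}{\#V}\Big)^{1/p'}.
\]
If $\gamma=1/r$, let $V$ be a single point. Then $V(Q)$ is empty outside a set of rotations of measure $O(2^{-ik})$, and the $L^{r'}(G)$ norm of the last factor is $O(2^{-ik/r'})$. If $\gamma=1/p$, let $V$ be a maximal $\varepsilon$-separated set. Then $\#V(Q)\lesssim2^{-ik}\#V$ for every $Q$, and the last factor is $O(2^{-ik/p'})$. In both cases we obtain $2^{-ik(1-\gamma)}$, as required.
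\end{proof}

We finish the proofs of Theorems \ref{th:Lp} and \ref{th:endpoint}. Suppose that the estimate in $B^{-\delta_*}_{r,s}$ holds for some choice of solutions. Applying \eqref{in:lower1} to the data of Lemma \ref{lem:examples}, we get $J\lesssim J^{1-1/s}$ for all large $J$. Hence $s=\infty$.

If $\delta<\delta_*$, then $B^{-\delta}_{r,s}\subset B^{-\delta_*}_{r,1}$ for every $s$, so this range is excluded as well. If $1<r<\infty$ and $\delta\le\delta_*$, then \eqref{in:embedding} shows that $W^{-\delta,r}\subset B^{-\delta_*}_{r,s}$ for some finite $s$. This proves the negative part of Theorem \ref{th:Lp}.

Finally, suppose that (c) fails, and that some choice of solutions satisfies $U_j\le\lambda_j\|f\|_{L^p}$ with $\lambda_j=o(j)$ independent of $f$. This includes the estimate in $B^{-\delta_*}_{r,\infty}$. Then \eqref{in:lower2} and Lemma \ref{lem:examples} give
\[
J\lesssim1+\sum_j\lambda_j2^{-\kappa|j-J|}=o(J),
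\]
a contradiction. The proof of Theorem \ref{th:endpoint} is complete.\qed

\appendix
\section{Littlewood--Paley theory on the special orthogonal group}\label{app}
For $a<b$, let $E_{ab}=e_ae_b^\T-e_be_a^\T$ and $X_{ab}F(Q)=\frac{\dd}{\dd t}F(Q\exp(tE_{ab}))|_{t=0}$. Then $\Delta_G=\sum_{a<b} X_{ab}^2$ and $\Delta_{\SS^{n-1}}=\sum_{a<b} Y_{ab}^2$. For a smooth function $g$ on the sphere, differentiation gives $X_{ab}[g(Q^\T\omega)]=(Y_{ab}g)(Q^\T\omega)$. Consequently,
\begin{equation}\label{id:intertwine}
X^\tau T_g=T_{Y^\tau g},\qquad\Phi(\Delta_G)T_g=T_{\Phi(\Delta_{\SS^{n-1}})g}.
\end{equation}
The second identity follows by expanding $g$ in spherical harmonics, and it extends to $g\in L^2$ when $\Phi$ is bounded. The relation between the two Laplacians is also proved in \cite[Appendix A]{CMP}.

We use the following standard kernel estimate; see \cite{FMV}. Let $\Phi$ range over a bounded subset of $C_c^\infty(\R)$, and let $j\ge0$. Then $\Phi(-4^{-j}\Delta_G)$ is the convolution with a central function $K_j$ that satisfies $\|X^\tau K_j\|_{L^1(G)}\le C_\tau2^{j|\tau|}$. By Minkowski's inequality, for all $1\le r\le\infty$ and $1<p<\infty$,
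\begin{equation}\label{in:bernstein}
\|L_jX^\tau F\|_{r,p}\lesssim2^{j|\tau|}\|F\|_{r,p},\qquad
\|L_jF\|_{r,p}\lesssim2^{-Nj}\|\Delta_G^{N/2}F\|_{r,p}\quad(j\ge1).
\end{equation}
In the same way, $\|L_j(1-\Delta_G)^{-\delta/2}F\|_{r,p}\eqsim2^{-j\delta}\|L_jF\|_{r,p}$.

Finally, if $1<p,r<\infty$, there is a finite $s$ such that
\begin{equation}\label{in:embedding}
B^{-\delta}_{r,1}(G;\dot W^{\alpha,p})\subset W^{-\delta,r}(G;\dot W^{\alpha,p})\subset B^{-\delta}_{r,s}(G;\dot W^{\alpha,p}).
\end{equation}
By the preceding equivalence, it suffices to consider $\delta=0$. The first inclusion is then the triangle inequality. For the second, the map $F\mapsto(L_jF)_j$ is bounded from $L^2(G;L^2)$ to $\ell^2(L^2(G;L^2))$. It is also bounded from $L^{r_0}(G;L^{p_0})$ to $\ell^\infty(L^{r_0}(G;L^{p_0}))$ for all $1<p_0,r_0<\infty$. Complex interpolation, with a small weight $\theta>0$ on the first bound, gives the inclusion with $s=2/\theta$.

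\end{document}
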